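\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rb}{\bar\rho}
\newcommand{\hh}{\mathbf h}
\newcommand{\Rcr}{R^{\square}_{\bar\rho,\mathrm{cris}}}
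\newcommand{\Rord}{R^{\mathrm{ord}}}
\newcommand{\Dcr}{D_{\mathrm{cris}}}

\begin{document}

\title{Hilbert--Samuel multiplicities of crystalline deformation rings
in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>2$, let $K/\Qp$ be unramified, and let $\rb$ be an $n$-dimensional mod $p$
representation of $G_K$ with scalar semi-simplification. We study its crystalline
framed deformation rings for parallel Hodge--Tate weights which match $\rb$ modulo
$p-1$ and differ by at most $p(p-1)$. We show that the special fibre is generically
reduced, determine its irreducible components, and express its Hilbert--Samuel
multiplicity as an intersection number on a flag variety. The ring is
Cohen--Macaulay only when it is formally smooth. The bound $p(p-1)$ is optimal. For
$K=\Qp$ and distinct weights, Sander's multiplicities $1,2,4$ in dimension two become
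$1,2,4,5,6,14,60$ in dimension three.
\end{abstract}

\section{Introduction}
Throughout, $p$ is an odd prime and $K/\Qp$ is an extension of degree $d$, with inertia
group $I_K\subset G_K$. Our coefficient field is a finite extension $E/\Qp$ with integers
$\OO$, uniformizer $\pi$ and residue field $k$. The cyclotomic character $\epsilon$ has
Hodge--Tate weight $1$. We fix a continuous representation
\[
\rb\colon G_K\to\GL_n(k)\quad\text{with}\quad \rb^{\,\mathrm{ss}}\cong\chi^{\oplus n}
\]
for a character $\chi\colon G_K\to k^\times$, and write $R^\square_{\rb}$ for its framed
deformation ring. Let $\hh$ be a multiset of $n$ integers, with distinct values
$h_1>\dots>h_r$ of multiplicities $m_1,\dots,m_r$. By Kisin \cite{Ki1} there is a reduced
$\OO$-flat quotient $\Rcr(\hh)$ of $R^\square_{\rb}$ whose points in finite extensions of
$E$ are the crystalline lifts with Hodge--Tate weights $\hh$ at every embedding of $K$.
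The Hilbert--Samuel multiplicities of the special fibres of such rings are the subject of
the Breuil--M\'ezard conjecture \cite{BM}, \cite{Ki2}.

Sander \cite{Sa1} treated the case $n=2$, $K=\Qp$, $h_1-h_2=p-1$. He found a geometrically
irreducible and generically reduced special fibre of multiplicity $1$, $2$ or $4$, and
showed that the ring is Cohen--Macaulay only in the first case. The multiplicities in
higher weights for $\GL_2(\Qp)$ then follow from the Breuil--M\'ezard conjecture, see
\cite{Sa2}. Still for $n=2$, Snowden \cite{Sn} studied ordinary deformation rings of the
trivial representation, and suggested higher dimensions as a next step. Kansal and Savoie
\cite{KS} partially extended Sander's theorem to unramified $K$ and $p>3$, by finding the
non-normal points on the components of the Emerton--Gee stack for $\GL_2$.

We extend all parts of Sander's theorem to arbitrary dimension. Let $X$ be the variety of
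flags $0=V_0\subset V_1\subset\dots\subset V_r=k^n$ with $\dim V_i/V_{i-1}=m_i$. Let
\[
F_{\rb}\subset X
\]
be the closed subscheme whose points in a $k$-algebra are the $G_K$-stable flags such that
$I_K$ acts on each $V_i/V_{i-1}$ through $\chi$. It is often not reduced. We write
$s(F_{\rb},X)$ for its Segre class and $c$ for the total Chern class, as in \cite{Fu}. A
representation is called \emph{uniserial} if it has only one composition series.

\begin{Theorem}\label{main}
Let $K/\Qp$ be unramified, assume that $\chi|_{I_K}\equiv\epsilon^{h_i}\pmod\pi$ for all
$i$, and put $R=\Rcr(\hh)$. If $h_1-h_r\le p(p-1)$, then $R\ne0$ if and only if
$F_{\rb}\neq\emptyset$, and in that case the following hold.
\begin{enumerate}
\item[(i)] The ring $R/\pi$ is generically reduced. Its geometric irreducible components
are in bijection with the geometric connected components of $F_{\rb}$. If $r=n$, or if
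$\rb\otimes\chi^{-1}$ is unramified, then $F_{\rb}$ is always non-empty and $R/\pi$ is
geometrically irreducible.
\item[(ii)] We have
\[
e(R/\pi)=\int c(T_X)\,c(\Omega_X)^{-d}\cap s(F_{\rb},X).
\]
\item[(iii)] The following are equivalent: {\rm(a)} $F_{\rb}=\Spec k$; {\rm(b)} $R$ is
formally smooth over $\OO$; {\rm(c)} $R$ is Cohen--Macaulay; {\rm(d)} $R/\pi$ is reduced;
{\rm(e)} $R$ is normal; {\rm(f)} $e(R/\pi)=1$. If $r=n$, they hold exactly when
$\rb|_{I_K}$ is uniserial.
\end{enumerate}
If $h_1-h_r>p(p-1)$, then {\rm(i)} and {\rm(ii)} are both false for $\rb=\chi^{\oplus n}$.
\end{Theorem}

In particular, the theorem applies to the weights $a,a+(p-1),\dots,a+(n-1)(p-1)$ precisely
when $n\le p+1$. Evaluating the formula gives the following numbers.

\begin{Theorem}\label{values}
In the situation of Theorem \ref{main}, let $r=n$ and $h_1-h_n\le p(p-1)$.
\begin{enumerate}
\item[(i)] If $\rb$ is uniserial with abelian image, and
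$m=\dim(\rb\otimes\chi^{-1})^{I_K}$, then $e(R/\pi)=m!\,m^{n-m}$.
\item[(ii)] If $\rb=\chi^{\oplus n}$, then $e(R/\pi)$ is the coefficient of
$(t_1\cdots t_n)^{n-1}$ in
\[
\prod_{i<j}(t_j-t_i)(1+t_i-t_j)^{d+1}.
\]
This number is an upper bound for $e(R/\pi)$ for every $\rb$.
\item[(iii)] If $n=3$, then $e(R/\pi)$ is given for every $\rb$ by the table in
Proposition \ref{three}. For $K=\Qp$ the values which occur are $1,2,4,5,6,14$ and $60$.
\end{enumerate}
\end{Theorem}

For $n=2$, parts (i) and (ii) give $1$, $2$ and $2d+2$. For $K=\Qp$ and $n=2,3,4$, part
(ii) gives $4$, $60$ and $3296$. We do not fix the determinant. If $p\nmid n$, twisting by
unramified characters shows that our ring is a power series ring in one variable over the
ring with fixed determinant, so \cite[Thm.~1]{Sa1} is a special case.

The restrictions on $K$ and $\hh$ are needed mainly to show that all crystalline lifts are
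ordinary. For the ordinary lifts themselves we prove more.

\begin{Theorem}\label{ord}
Let $K$ be any finite extension of $\Qp$ with $\mu_p\not\subset K$. Let
$\psi_1,\dots,\psi_r\colon G_K\to\OO^\times$ be continuous lifts of $\chi$ with pairwise
distinct restrictions to $I_K$. There is a reduced $\OO$-flat quotient $\Rord$ of
$R^\square_{\rb}$ whose points in finite extensions of $E$ are the lifts having a stable
flag of type $(m_1,\dots,m_r)$ with $I_K$ acting on the $i$-th graded piece through
$\psi_i$. It is non-zero if and only if $F_{\rb}\ne\emptyset$, and then it satisfies
{\rm(i)--(iii)} of Theorem \ref{main}. If $r=n$, it also satisfies {\rm(i)--(iii)} of
Theorem \ref{values}.
\end{Theorem}

As in \cite{Sa1} and \cite{Sn}, we replace Galois representations by tuples of matrices.
We do not find equations for the resulting scheme. We work instead on its resolution by
flags, a construction familiar from \cite{Ge} and \cite{Sn}. The resolution remains
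birational modulo $\pi$, so the birational invariance of Segre classes gives the
multiplicity. Normality fails because the traces of Frobenius on the graded pieces do not
descend from the resolution. The $p$-adic Hodge theory is confined to \S\ref{sec:cris}.
The idea used there, that an integral Sen operator remembers the Hodge--Tate weights
modulo $p$, is not ours: see the results of Gee--Kisin and Gao--Liu in \cite{GL}, and the
work of Bhatt--Gee--Kisin \cite{BGK}. We prove the version that we need using Wach modules.

For $n\ge4$ and arbitrary $\rb$ we have no closed form for the intersection number in
Theorem \ref{main}. For ramified $K$ our results concern only the ordinary quotient.

\section{The universal ring}\label{sec:univ}
In this section we work in the setting of Theorem \ref{ord}. Twisting by $\psi_1^{-1}$, we
arrange that $\chi=1$. All lifts of $\rb$, and all the $\psi_i$, then factor through the
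maximal pro-$p$ quotient $G$ of $G_K$. As $\mu_p\not\subset K$, this is a free pro-$p$ group
of rank $d+1$ \cite[Thm.~7.5.11]{NSW}. By class field theory
$G^{ab}\cong\Zp^d\times\Zp$, where the first factor is the image of inertia. So we may
choose free generators $\gamma_1,\dots,\gamma_d,\delta$ with the $\gamma_j$ in the image
$I$ of $I_K$. The closed normal subgroup generated by the $\gamma_j$ is all of $I$, because
the quotient by it is $\Zp$ and surjects onto $G/I\cong\Zp$.

Let $\MM$ be the affine space over $\OO$ of tuples $(x_1,\dots,x_d,y)$ of $n\times n$
matrices, and put
\[
z=(\rb(\gamma_1)-1,\dots,\rb(\gamma_d)-1,\rb(\delta)-1)\in\MM(k).
\]
The formulas $\rho(\gamma_j)=1+x_j$ and $\rho(\delta)=1+y$ identify $R^\square_{\rb}$ with
$\widehat\OO_{\MM,z}$.

Let $X_\OO$ be the flag scheme over $\OO$ with special fibre $X$. Define a closed subscheme
$Y\subset X_\OO\times\MM$ by the conditions
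\[
yV_i\subset V_i,\qquad (1+x_j-\psi_i(\gamma_j))V_i\subset V_{i-1}\qquad\text{for all }i,j,
\]
and let $f\colon Y\to\MM$ be the projection. It is projective, and its scheme-theoretic
fibre over $z$ is $F_{\rb}$.

Given a flag, we write $\pp\subset\gl_n$ for the matrices preserving it, and
$\nn\subset\pp$ for those which act by zero on its graded pieces. These spaces are
orthogonal complements for the trace form. As the flag varies they form vector bundles on
$X$, with $T_X=\gl_n/\pp$ and $\Omega_X=\nn$. Splitting the flag locally shows that $Y$ is
a bundle of affine spaces over $X_\OO$. Hence $Y$ is smooth over $\OO$, with geometrically
integral fibres of dimension $n^2+d\dim X$. Since $\psi_i\equiv1\pmod\pi$, the special
fibre $Y_k$ is the total space of $\nn^{\oplus d}\oplus\pp$.

\begin{Definition}
Let $Z\subset\MM$ be the scheme-theoretic image of $f$. We put
$\Rord=\widehat\OO_{Z,z}$ if $z\in Z$, and $\Rord=0$ otherwise.
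\end{Definition}

Thus $\Rord\ne0$ exactly when $F_{\rb}\neq\emptyset$. We shall use freely that $Z$ is
excellent, so that its formal fibres are geometrically regular and normalization commutes
with completion \cite[7.8.3]{EGA}.

\begin{Lemma}\label{generic}
The map $Y_E\to Z_E$ is an isomorphism. The ring $\Rord$ is reduced and $\OO$-flat,
$\Rord[1/p]$ is regular, and its points are as described in Theorem \ref{ord}.
\end{Lemma}
\begin{proof}
The $r$ tuples $(\psi_i(\gamma_j))_j$ are distinct. Choose $c_j\in E$ such that the numbers
$\lambda_i=\sum_jc_j\psi_i(\gamma_j)$ are distinct, and put $x=\sum_jc_j(1+x_j)$. At a
point of $Y$ in any $E$-algebra we have $V_i=\ker\prod_{l\le i}(x-\lambda_l)$. So $f_E$ is
a proper monomorphism, that is, a closed immersion. Thus $Z_E\cong Y_E$ is smooth. Moreover
$Z$ is integral and $\OO$-flat, because $Y$ is. This gives the ring-theoretic assertions.

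A lift over the integers of a finite extension $E'/E$ factors through $\Rord$ if and only
if its tuple of matrices lies in $Z(E')=Y(E')$. This is the stated condition, since
$\gamma_1,\dots,\gamma_d,\delta$ generate $G$ and the $\gamma_j$ generate $I$ as a closed
normal subgroup.
\end{proof}

\section{Crystalline lifts}\label{sec:cris}
In this section $K$ is unramified, with integers $W$ and residue field $\kappa$. Let $V$ be
a crystalline $\Qp$-representation of $G_K$ of dimension $\ell$, with Hodge--Tate weights
$-a_1,\dots,-a_\ell$, where $0\le a_1\le\dots\le a_\ell$. Let $\Lambda\subset V$ be a stable
lattice.

We recall the facts that we need about Wach modules. The ring $A=W[[u]]$ carries a
Frobenius $\varphi$ and an action of $\Gamma=\Gal(K(\mu_{p^\infty})/K)$, with
$\varphi(1+u)=(1+u)^p$ and $g(1+u)=(1+u)^{\epsilon(g)}$. Put $q=\varphi(u)/u$ and
$t=\log(1+u)$, and let $B\subset K[[u]]$ be the ring of series converging on the open unit
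disc. By \cite[\S\S II--III]{Be}, the $(\varphi,\Gamma)$-module of $\Lambda$ has a basis
whose $A$-span $\mathbf N$ is stable under $\varphi$ and $\Gamma$ and has these properties:
\begin{itemize}
\item $\Gamma$ acts trivially on $\mathbf N/u\mathbf N$, and a power of $q$ kills
$\mathbf N/\varphi^*\mathbf N$;
\item $\Dcr(V)=(B\otimes_A\mathbf N)^\Gamma$ as $\varphi$-modules, and the inclusion
$B\otimes_K\Dcr(V)\subset B\otimes_A\mathbf N$ has elementary divisors $(t/u)^{a_i}$.
\end{itemize}
Let $\gamma\in\Gamma$ satisfy $\epsilon(\gamma)=1+p$. The second property has three
consequences.
\begin{enumerate}
\item[(W1)] $(\mathbf N/u\mathbf N)[1/p]\cong\Dcr(V)$ as $\varphi$-modules.
\item[(W2)] At the prime $q$, the elementary divisors of
$\varphi^*\mathbf N\subset\mathbf N$ are $q^{a_i}$.
\item[(W3)] The eigenvalues of $\gamma$ on the $K(\mu_p)$-vector space
$(\mathbf N/q\mathbf N)[1/p]$ are $(1+p)^{-a_i}$.
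\end{enumerate}
Indeed, $t/u$ is a unit at $u=0$, which gives (W1). It has a simple zero at $q$, where
$\varphi(t/u)$ is a unit, which gives (W2). The completion of $B$ at $q$ is
$K(\mu_p)[[t]]$, and $\gamma(t)=(1+p)t$. Filtering the completion of $\mathbf N$ by the
order of the pole relative to $K(\mu_p)[[t]]\otimes\Dcr(V)$ gives (W3).

\begin{Lemma}\label{wach}
Suppose that $\Lambda/p\Lambda$ has trivial semi-simplification. Then there are integers
$\nu_1\le\dots\le\nu_\ell$ such that:
\begin{enumerate}
\item[(i)] the multisets $\{\nu_i\}$ and $\{-a_i\}$ agree modulo $p$;
\item[(ii)] $a_1\le(p-1)\nu_i\le a_\ell$ for all $i$, and $(p-1)\sum\nu_i=\sum a_i$;
\item[(iii)] if $(p-1)\nu_i=a_i$ for all $i$, then the slopes of $\Dcr(V)$ are
$a_1,\dots,a_\ell$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Delta\subset\Gamma$ be the subgroup of order $p-1$, and put
$v=\prod_{g\in\Delta}g(u)\in\Zp[[u]]$. Then $v$ is a unit multiple of $u^{p-1}$, and
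$A^\Delta=W[[v]]$. Modulo $q$ we have $v=\prod_{a=1}^{p-1}(\zeta_p^a-1)=p$. Comparing
Weierstrass degrees, we see that $v-p$ is a unit multiple of $q$. Modulo $p$ we have
$v=-u^{p-1}+\cdots$ and $\gamma(u)/u=1+u^{p-1}+u^p$. Hence in $\kappa[[v]]$
\begin{equation}\label{modp}
\varphi(v)=v^p,\qquad \gamma(v)/v\equiv1+v\pmod{v^2}.
\end{equation}

By averaging, $\mathbf N$ has a basis fixed by $\Delta$. So $M=\mathbf N^\Delta$ is free
over $W[[v]]$, we have $\mathbf N=A\otimes_{W[[v]]}M$, and $\gamma$ acts trivially on
$M/vM$. Put $\bar M=M/pM$. By the hypothesis on $\Lambda$, the $(\varphi,\Gamma)$-module
$\bar M[1/v]$ is a successive extension of copies of $\kappa((v))$. The induced filtration
of $\bar M$ has graded pieces $v^{\nu_i}\kappa[[v]]$ for certain integers $\nu_i$, which we
number in increasing order.

(i) Consider the operator $\Theta=(\gamma-1)/v$ on $M$. For $b\in W[[v]]$, the element
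$\gamma(b)-b$ is divisible by $v$ and by $v-p$, hence by their product. Therefore $\Theta$
induces a $W$-linear endomorphism of $M/(v-p)M$, namely $(\gamma-1)/p$. By (W3) its
eigenvalues are
\[
((1+p)^{-a_i}-1)/p\equiv-a_i\pmod p.
\]
On the other hand $\Theta$ preserves the filtration of $\bar M$, and by \eqref{modp} its
eigenvalues on $M/(p,v)M$ are the $\nu_i$ modulo $p$.

(ii) By (W2), all $j\times j$ minors of a matrix of $\varphi$ on $M$ are divisible by
$(v-p)^{a_1+\dots+a_j}$. For $j=\ell$ the quotient is a unit, since a power of $q$ kills
$\mathbf N/\varphi^*\mathbf N$. In a basis of $\bar M$ adapted to the filtration, $\varphi$
is triangular with diagonal entries $v^{(p-1)\nu_i}$, in some order. Its principal minors
give
\[
(p-1)(\nu_1+\dots+\nu_j)\ge a_1+\dots+a_j,
\]
with equality for $j=\ell$. Now take $j=1$ and $j=\ell-1$.

(iii) The operator $\Psi_j=(v-p)^{-(a_1+\dots+a_j)}\wedge^j\varphi$ preserves $\wedge^jM$.
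Modulo $p$ it is triangular, and by assumption one of its diagonal entries is $1$. So
$\Psi_j$ is not nilpotent modulo $(p,v)$, and its smallest slope on $\wedge^j(M/vM)$ is $0$.
By (W1), the sum of the $j$ smallest slopes of $\Dcr(V)$ is $a_1+\dots+a_j$. This holds for
every $j$.
\end{proof}

\begin{Proposition}\label{identify}
Assume that $\chi|_{I_K}\equiv\epsilon^{h_i}\pmod\pi$ for all $i$, and let $\psi_i$ be an
unramified twist of $\epsilon^{h_i}$ lifting $\chi$. Then $\Rord$ is a quotient of
$\Rcr(\hh)$. Its points are the crystalline lifts whose Newton and Hodge polygons coincide.
If $h_1-h_r\le p(p-1)$, then $\Rord=\Rcr(\hh)$.
\end{Proposition}
\begin{proof}
Twist so that $\chi=1$ and $h_1=0$. All $h_i$ are then divisible by $p-1$. Both rings are
reduced and $\OO$-flat, so it suffices to compare their points in finite extensions $E'/E$.
We regard such a point as a $\Qp$-representation $V$.

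A point of $\Rord$ is an ordinary representation, and ordinary representations are
semi-stable \cite{PR}. Its Hodge--Tate weights are $\hh$ and its slopes are the $-h_i$. The
monodromy operator shifts slopes by $1$, whereas distinct slopes differ by at least
$p-1\ge2$. So $V$ is crystalline, and its two polygons coincide.

Conversely, let $V$ be a point of $\Rcr(\hh)$ whose polygons coincide. The part of
$\Dcr(V)$ of slope at most $-h_i$ has Hodge number at least its Newton number, so it is
weakly admissible. It corresponds to an $E'$-stable subrepresentation $V_i$, which accounts
for exactly the weights $h_1,\dots,h_i$. Then $V_i/V_{i-1}$ is crystalline with the single
weight $h_i$, so $I_K$ acts on it through $\epsilon^{h_i}$. Thus $V$ is a point of $\Rord$.

Finally, suppose that $h_1-h_r\le p(p-1)$, and apply Lemma \ref{wach} to any point of
$\Rcr(\hh)$. We have $a_i=(p-1)s_i$ with $0\le s_i\le p$. The lemma says that
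$0\le\nu_i\le p$, that $\{\nu_i\}$ and $\{s_i\}$ agree modulo $p$, and that
$\sum\nu_i=\sum s_i$. By the congruence, each of $1,\dots,p-1$ occurs equally often in the
two multisets. By the equality of the sums so does $p$, and hence so does $0$. Therefore
$\nu_i=s_i$ for all $i$, and the polygons coincide by part (iii) of the lemma.
\end{proof}

Among the low weights which are distinct modulo $p$, there are no other rings to consider.

\begin{Corollary}
Let $h_1>\dots>h_n$ be distinct modulo $p$, with $h_i-h_{i+1}\le p$. If $\Rcr(\hh)\ne0$,
then $h_i-h_{i+1}=p-1$ and $\chi|_{I_K}\equiv\epsilon^{h_i}\pmod\pi$ for all $i$.
\end{Corollary}
\begin{proof}
Twist so that $\chi=1$ and $h_1\le0$, and apply Lemma \ref{wach} to a lift. The $\nu_i$ take
at least $n$ values, and each gap $h_i-h_{i+1}$ is at most $p-1$. Hence
\[
(n-1)(p-1)\le(p-1)(\nu_\ell-\nu_1)\le h_1-h_n\le(n-1)(p-1).
\]
So all gaps equal $p-1$, and $-h_1=(p-1)\nu_1$.
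\end{proof}

\section{Reducedness}\label{sec:red}
We return to the setting of \S\ref{sec:univ}, and write $R=\Rord$ and $F=F_{\rb}$. The
tangent space of a geometric fibre of $Y_k\to\MM$, at a flag lying over
$(x_1,\dots,x_d,y)$, is
\begin{equation}\label{tangent}
\{\xi\in\gl_n:\ [\xi,x_j]\in\nn\text{ for all }j,\ [\xi,y]\in\pp\}/\pp.
\end{equation}
Fix a flag over $\bar k$, with stabilizer $P\subset\GL_n$. By \cite{Ri}, $P$ has a dense
orbit in $\nn$. Its elements are called Richardson elements. If $r=n$, they are the regular
nilpotent elements of $\nn$.

\begin{Lemma}\label{rich}
Let $x\in\nn$ be a Richardson element. The scheme of flags in $X_{\bar k}$ with
$xV_i\subset V_{i-1}$ for all $i$ is a single reduced point.
\end{Lemma}
\begin{proof}
The stabilizer $P_x$ is the unit group of the centralizer of $x$ in the algebra $\pp$, so
the two have the same dimension. Hence $[x,\pp]=\nn$. If $[\xi,x]\in\nn$, then
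$\tr(\xi[x,\pp])=\tr([\xi,x]\pp)=0$, and so $\xi\in\nn^\perp=\pp$. This shows that the
tangent space at the given flag is zero. It also shows that the centralizer of $x$ in
$\GL_n$ is $P_x$.

Now suppose that $g^{-1}xg\in\nn$. Its stabilizer in $P$ has dimension at most $\dim P_x$,
so it too lies in the dense orbit. Thus $g\in P_xP=P$, and there is no other flag.
\end{proof}

\begin{Lemma}\label{birat}
The map $Y\to Z$ is an isomorphism near every point whose geometric fibre is a single
reduced point. The scheme $Z_k$ is irreducible and generically reduced, and $Y_k$ maps
birationally onto $Z_0:=(Z_k)_{\mathrm{red}}$.
\end{Lemma}
\begin{proof}
Near such a point the proper map $f$ is finite, and $\OO_Z\to f_*\OO_Y$ is surjective by
Nakayama's lemma. It is injective by the definition of $Z$. This proves the first
assertion. The scheme $Z_k$ is irreducible because $Y_k$ surjects onto it. By Lemma
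\ref{rich}, the first assertion applies at the point $(x,0,\dots,0)$ of $Z_k$. So a dense
open subscheme of $Z_k$ is isomorphic to its preimage in the smooth variety $Y_k$.
\end{proof}

\begin{Proposition}\label{components}
The ring $R$ satisfies part {\rm(i)} of Theorem \ref{main}.
\end{Proposition}
\begin{proof}
By Lemma \ref{birat} and excellence, $R/\pi=\widehat\OO_{Z_k,z}$ is generically reduced. Its
minimal primes correspond to the points over $z$ of the normalization of $Z_0$. As $Y_k$ is
smooth and birational to $Z_0$, this normalization is the Stein factorization of
$Y_k\to Z_0$. Its points over $z$ therefore correspond to the connected components of $F$.
The same argument applies after any finite extension of $k$.

The space of complete $G$-stable flags in $\bar k^n$ is non-empty and connected. This
follows by induction on $n$: the first step of the flag gives a proper surjection onto the
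projective space of $G$-fixed lines, whose fibres are spaces of the same kind. If $r=n$,
this is the underlying space of $F_{\bar k}$. If $\rb$ is unramified, it surjects onto
$F_{\bar k}$, since every stable flag can be refined to a complete one.
\end{proof}

\begin{Remark}
In the remaining cases $F$ can be disconnected. Take $d=2$, $(m_1,m_2,m_3)=(1,2,1)$ and, in
$2\times2$ blocks,
$x_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$x_2=\left(\begin{smallmatrix}0&D\\0&0\end{smallmatrix}\right)$, $y=0$, with
$D=\mathrm{diag}(0,1)$. Then $F$ consists of two points, one for each eigenline of $D$.
\end{Remark}

\begin{Proposition}\label{CM}
If $R\ne0$, then $R$ satisfies part {\rm(iii)} of Theorem \ref{main}.
\end{Proposition}
\begin{proof}
Lemma \ref{birat} gives (a)$\Rightarrow$(b), and (b) clearly implies (c) and (f). If (c)
holds, then $R/\pi$ is Cohen--Macaulay and generically reduced, so (d) holds. Since
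$R[1/p]$ is regular, Serre's criterion gives (d)$\Rightarrow$(e).

It remains to deduce (a) from (e) and from (f). If (e) holds, then $Z$ is normal at $z$. If
(f) holds, then $Z_0$ has multiplicity one at $z$, so it is regular there
\cite[Ex.~4.3.5]{Fu}. Let $U$ be a normal open neighbourhood of $z$ in $Z$ in the first
case, and in $Z_0$ in the second. The maps $Y\to Z$ and $Y_k\to Z_0$ are proper and
birational. So in either case the direct image of the structure sheaf restricts to
$\OO_U$. It follows that $F$ is geometrically connected, and that the functions
\[
\tau_i=\tr(y\mid V_i/V_{i-1})
\]
are constant on the scheme-theoretic fibre over every point of $U(\bar k)$. It now suffices
to show that all tangent spaces of $F_{\bar k}$ vanish.

Write $z=(x_1,\dots,x_d,y)$. Fix a flag in $F(\bar k)$ and a matrix $\xi$ as in
\eqref{tangent}. Consider the vector space
\[
L=\{y'\in\pp:[\xi,y']\in\pp\},
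\]
which contains $y$. For $y'\in L$, the matrix $\xi$ defines a tangent vector to the fibre
over $(x_1,\dots,x_d,y')$, and the derivative of $\tau_i$ along it is
$-\tr([\xi,y']\mid V_i/V_{i-1})$. This vanishes whenever $(x_1,\dots,x_d,y')\in U$, hence
on a dense open subset of $L$, hence on all of $L$.

Choose $\zeta\in\pp$ acting on the graded pieces by pairwise distinct scalars. We have
shown that the linear form $y'\mapsto\tr(\zeta[\xi,y'])$ on $\pp$ vanishes on the kernel
$L$ of $\ad\xi\colon\pp\to\gl_n/\pp$. The dual of $\gl_n/\pp$ is $\nn$. So there is
$\eta\in\nn$ with
\[
\tr([\zeta+\eta,\xi]\,y')=\tr((\zeta+\eta)[\xi,y'])=0\qquad\text{for all }y'\in\pp.
\]
Thus $[\zeta+\eta,\xi]\in\nn\subset\pp$. But $\ad(\zeta+\eta)$ is invertible on
$\gl_n/\pp$, as its eigenvalues are differences of distinct scalars. Hence $\xi\in\pp$,
which proves (a).

Finally let $r=n$, and choose a basis of $k^n$ in which the $x_j$ and $y$ are strictly upper
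triangular. We write $E_{ab}$ for the elementary matrices. Suppose that for some $i$ all
$x_j$ have $(i,i+1)$-entry zero. Then $I$ acts trivially on $V_{i+1}/V_{i-1}$, so
$\rb|_{I_K}$ is not uniserial. Also $E_{i+1,i}$ gives a non-zero element of
\eqref{tangent}, so (a) fails. If there is no such $i$, some $\bar k$-linear combination of
the $x_j$ is regular nilpotent. Then $\rb|_{I_K}$ is uniserial, and (a) holds by Lemma
\ref{rich}.
\end{proof}

\section{The multiplicity}\label{sec:mult}
We keep the notation of \S\ref{sec:red} and assume that $F\ne\emptyset$. We use three facts
about Segre classes.
\begin{enumerate}
\item[(S1)] If $S$ is a closed subscheme of a variety $M$, the coefficient in $s(S,M)$ of an
irreducible component of $S$ is the Samuel multiplicity of the ideal of $S$ at the generic
point of that component \cite[\S4.3]{Fu}.
\item[(S2)] If $g\colon M'\to M$ is a proper birational map of varieties, then
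$g_*s(g^{-1}S,M')=s(S,M)$ \cite[Prop.~4.2]{Fu}.
\item[(S3)] The class $c_*(S):=c(T_M)\cap s(S,M)$ is the same for all closed embeddings of
$S$ in smooth varieties $M$ \cite[Ex.~4.2.6]{Fu}.
\end{enumerate}

\begin{Proposition}\label{formula}
We have
\[
e(R/\pi)=\int c(\Omega_X)^{-d}\cap c_*(F)=\int c(T_X)\,c(\Omega_X)^{-d}\cap s(F,X).
\]
If $r=n$, then $c(\Omega_X)^{-1}=c(T_X)$.
\end{Proposition}
\begin{proof}
Since $Z_k$ is irreducible and generically reduced, $e(R/\pi)=e(\OO_{Z_0,z})$. By (S1),
(S2) and Lemma \ref{birat}, this equals $\int s(F,Y_k)$. The variety $Y_k$ is the total
space of $\nn^{\oplus d}\oplus\pp$, and $c(T_X)c(\pp)=1$. So $c(T_{Y_k})$ is the pullback of
$c(\Omega_X)^d$. The scheme $F$ is closed in both $Y_k$ and $X$, and (S3) gives
\[
c(\Omega_X)^d\cap s(F,Y_k)=c_*(F)=c(T_X)\cap s(F,X).
\]
This proves the formula. If $r=n$, the bundle $\pp/\nn$ is trivial, so
$c(\Omega_X)=c(\pp)=c(T_X)^{-1}$.
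\end{proof}

For the rest of this section let $r=n$. The intersection number is unchanged if we extend
scalars to $\bar k$, and we do so. Write $z=(x_1,\dots,x_d,y)$. Let $\cA$ be the span of
the matrices $\rb(g)-1$, $g\in G$. It is the non-unital algebra generated by the $x_j$ and
$y$. Let $\cJ\subset\cA$ be the two-sided ideal generated by the $x_j$, or equivalently by
the $\rb(g)-1$ with $g\in I$. Then $\cA/\cJ$ is generated by one element, and $F$ is
defined by
\[
\cA V_i\subset V_i,\qquad\cJ V_i\subset V_{i-1}.
\]

\begin{Proposition}\label{explicit}
The ring $R$ satisfies parts {\rm(i)} and {\rm(ii)} of Theorem \ref{values}.
\end{Proposition}
\begin{proof}
(i) As $\rb$ is uniserial, $\cA$ contains a regular nilpotent matrix $N$. As $\cA$ is
commutative, $\cA=N\bar k[N]$, and so $\cJ=N^m\bar k[N]$. Over any $\bar k$-algebra, the
$N$-stable complete flags correspond to the factorizations $T^n=\prod_i(T-t_i)$, where
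$t_i$ is the scalar by which $N$ acts on $V_i/V_{i-1}$. Hence $F$ is isomorphic to the
subscheme of $\mathbb A^n$ defined by
\[
\mathfrak a=(\sigma_1,\dots,\sigma_n,t_1^m,\dots,t_n^m),
\]
where the $\sigma_i$ are the elementary symmetric polynomials. It is supported at the
origin. By Proposition \ref{formula}, (S3) and (S1), $e(R/\pi)$ is the Samuel multiplicity
of $\mathfrak a$.

Choose linear forms $l_m,\dots,l_n$ which complete $\sigma_1,\dots,\sigma_{m-1}$ to a system
of parameters. Put $\mathfrak q=(\sigma_1,\dots,\sigma_{m-1},l_m^m,\dots,l_n^m)$ and
$\mm=(t_1,\dots,t_n)$. An $\mm$-primary ideal generated by forms of degree $m$ is a
reduction of $\mm^m$, and both $\mathfrak a$ and $\mathfrak q$ contain such an ideal. So
both are reductions of $(\sigma_1,\dots,\sigma_{m-1})+\mm^m$, and they have the same
multiplicity. For the complete intersection $\mathfrak q$ it is the product of the degrees,
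$(m-1)!\,m^{n-m+1}$.

(ii) Here $F=X$, so $e(R/\pi)=\int_Xc(T_X)^{d+1}$. With $t_i=-c_1(V_i/V_{i-1})$ we have
$c(T_X)=\prod_{i<j}(1+t_i-t_j)$. A monomial in the $t_i$ has integral
$\operatorname{sgn}(w)$ if its exponents are obtained from $(n-1,\dots,1,0)$ by a
permutation $w$, and integral $0$ otherwise. So integration amounts to multiplying by
$\prod_{i<j}(t_j-t_i)$ and taking the coefficient of $(t_1\cdots t_n)^{n-1}$.

The variety $Z_0$ does not depend on $\rb$. It is a cone, and the trivial representation is
its vertex. The multiplicity at the vertex is the degree of the associated projective
variety, and this degree bounds the multiplicity at every other point.
\end{proof}

\begin{Proposition}\label{three}
Let $n=r=3$, and put $N=E_{12}+E_{23}$. Up to conjugation and transposition, the pairs
$(\cA,\cJ)$ and their multiplicities are as follows.
\[
\begin{array}{c|c|c|c|c}
&\cA&\cJ&e(R/\pi)&d=1\\ \hline
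1&0&0&2(d+1)(2d+1)(2d+3)&60\\
2&\langle E_{13}\rangle&0&8d+6&14\\
3&\langle E_{13}\rangle&\cA&4d+2&6\\
4&\langle E_{12},E_{13}\rangle&\langle E_{13}\rangle&2d+3&5\\
5&\langle E_{12},E_{13}\rangle&\cA&2d+2&-\\
6&\langle N,N^2\rangle&0&6&6\\
7&\langle N,N^2\rangle&\langle N^2\rangle&4&4\\
8&\langle E_{12},E_{13},E_{23}\rangle&\langle E_{12},E_{13}\rangle&2&2\\
9&\text{any}&N\in\cJ&1&1
\end{array}
\]
All cases occur, except that case $5$ needs $d\ge2$.
\end{Proposition}
\begin{proof}
Transposition corresponds to an automorphism of $X$, so it does not change the
multiplicity. We may take $\cA$ strictly upper triangular. If $\cA^2=0$, then either the
$(1,2)$-entry or the $(2,3)$-entry vanishes on $\cA$, and $\dim\cA/\cJ\le1$. This gives
cases 1--5. If $\cA^2\ne0$, then $\cA$ is conjugate to $\langle N,N^2\rangle$ or has
dimension $3$. In the latter case $\cA/\cJ$ is commutative and generated by one element, so
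$E_{13}\in\cJ$ and $\dim\cJ\ge2$. This gives cases 6--9. The last assertion holds because
$G$ is free, so that the $x_j$ and $y$ can be any strictly upper triangular matrices.

Write $X=\{\sum v_iw_i=0\}\subset\PP^2\times\PP^2$, where $V_1=\langle v\rangle$ and
$V_2=\ker w$. The class $c_1(T_X)$ has degree $2$ on each of the lines
$C_1=\{v_2=v_3=0\}$ and $C_2=\{w_1=w_2=0\}$. Suppose that $F$ is supported on
$C_1\cup C_2$, and write $c_*(F)=\alpha_1[C_1]+\alpha_2[C_2]+\beta[\mathrm{pt}]$. Then
Proposition \ref{formula} reads
\begin{equation}\label{curve}
e(R/\pi)=2d(\alpha_1+\alpha_2)+\beta.
\end{equation}

\emph{Case 1.} The Chern numbers of $X$ are $c_3=6$, $c_1c_2=24$ and $c_1^3=48$. So
$\int c(T_X)^{d+1}=6(d+1)+24(d+1)d+48\binom{d+1}{3}$, which is the stated number.

\emph{Case 2.} The equations of $F$ are $v_2v_3=v_3^2=w_1^2=w_1w_2=0$, and its support is
$C_1\cup C_2$. At the generic point of $C_1$ the maximal ideal is $(w_1,v_3)$ and the ideal
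of $F$ is $(w_1,v_3^2)$. So $\alpha_1=2$, and symmetrically $\alpha_2=2$. Moreover $F$ is
the zero scheme of the section of $T_X=\gl_3/\pp$ defined by $E_{13}$. Hence
$\beta=\int c_3(T_X)=6$ by \cite[Prop.~6.1(a), Prop.~14.1]{Fu}.

\emph{Case 3.} The conditions $E_{13}V_1=0$ and $E_{13}V_3\subset V_2$ say that
$v_3=w_1=0$. These equations define a surface $Q\cong\PP^1\times\PP^1$ in
$\PP^2\times\PP^2$. It meets $X$ in the reduced curve $\{v_2w_2=0\}=C_1\cup C_2$, on which
the remaining condition $E_{13}V_2\subset V_1$ holds. So $F$ is a divisor of bidegree
$(1,1)$ in $Q$. Thus $\alpha_1=\alpha_2=1$ and $\beta=c_1(T_Q)\cdot F-F^2=2$.

\emph{Case 4.} Stability under $E_{12}$ adds the equation $v_2^2=0$ to those of case 3. The
ideal of $F$ in $Q$ is therefore $v_2\cdot(v_2,w_2)$. Blow up the point $v_2=w_2=0$. The
preimage of $F$ is the sum of the total transform of $C_1$ and the exceptional curve, and
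has self-intersection $-1$. By (S2) we get $s(F,Q)=[C_1]+[\mathrm{pt}]$. Hence
$c_*(F)=[C_1]+3[\mathrm{pt}]$.

\emph{Case 5.} Here $F=C_1$ as schemes, so $c_*(F)=[C_1]+2[\mathrm{pt}]$.

In cases 2--5 the result now follows from \eqref{curve}. Cases 6 and 7 are covered by
Proposition \ref{explicit}. In case 8, $F$ is the subscheme of $C_1$ stable under $E_{23}$,
which is a double point, so $c_*(F)=2[\mathrm{pt}]$. In case 9, $F$ is a reduced point by
Lemma \ref{rich}.
\end{proof}

Lemma \ref{generic} and Propositions \ref{components}--\ref{three} prove Theorem
\ref{ord}. Together with Proposition \ref{identify}, they prove Theorem \ref{values} and all
but the last sentence of Theorem \ref{main}.

\section{The bound on the weights}
\begin{Lemma}\label{nonord}
For every $s\ge p+1$, the trivial two-dimensional representation of $G_{\Qp}$ has a
crystalline lift with Hodge--Tate weights $0$ and $s(p-1)$ whose Newton and Hodge polygons
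differ.
\end{Lemma}
\begin{proof}
Put $b=s(p-1)-1$, and let $\mu$ be the multiplicity of $\Sym^{p-2}$ as a composition factor
of the representation $\Sym^b\Fp^2$ of $\GL_2(\Fp)$. We use the Breuil--M\'ezard conjecture
for the trivial representation \cite[Thm.~1.1]{Sa2}. Combined with the value $4$ in weights
$(0,p-1)$, it says that the special fibre of the crystalline ring in weights $(0,s(p-1))$
has multiplicity $4\mu$. The ordinary quotient has multiplicity $4$ by Theorem \ref{ord}.
By Proposition \ref{identify} it is therefore enough to show that $\mu\ge2$.

Multiplication by $\theta=S^pT-ST^p$ embeds $\Sym^{j-p-1}\otimes\det$ in $\Sym^j$. For
$j\ge p$, the cokernel is the space of functions on $\Fp^2\setminus\{0\}$ which are
homogeneous of degree $j$. If $j\equiv j_0\pmod{p-1}$ with $1\le j_0\le p-2$, this
principal series has composition factors $\Sym^{j_0}$ and
$\Sym^{p-1-j_0}\otimes\det^{j_0}$.

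Filter $\Sym^b$ by divisibility by powers of $\theta$. The layer belonging to $\theta^0$
has $j_0=p-2$, so $\Sym^{p-2}$ occurs in it. The layer belonging to $\theta^{p-2}$ has
$j=b-(p-2)(p+1)\ge p$ and $j_0=1$, and it is twisted by $\det^{p-2}$. So
$\Sym^{p-2}\otimes\det^{p-1}=\Sym^{p-2}$ occurs in it as well.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We may assume that $\rb$ is trivial and that $h_1-h_r=s(p-1)$ with $s\ge p+1$. Restrict the
lift from Lemma \ref{nonord} to $G_K$, twist it by $\epsilon^{h_r}$, and add the characters
$\epsilon^h$ for the other $n-2$ members $h$ of $\hh$. This gives a point of $\Rcr(\hh)$
whose Newton and Hodge polygons differ, so it is not a point of $\Rord$.

Both rings are $\OO$-flat and equidimensional of dimension $1+n^2+d\dim X$, by
\cite[Thm.~3.3.8]{Ki1} and \S\ref{sec:univ}. Hence $\Spec\Rord$ is a non-empty union of
irreducible components of $\Spec\Rcr(\hh)$ which omits at least one of them. The cycle of
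$\Rcr(\hh)/\pi$ is therefore the sum of the cycle of $\Rord/\pi$ and another non-zero
effective cycle. So $\Rcr(\hh)/\pi$ cannot be both irreducible and generically reduced, and
its multiplicity is strictly larger than the number in (ii).
\end{proof}

\end{document}
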